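\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\me}{\operatorname{meas}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Lv}{\mathbf{L}}
\newcommand{\Phr}{\Phi_{\textup{rand}}}

\begin{document}

\title[Counting zeros of Epstein zeta functions]{A sharper count of the zeros of Epstein zeta functions off the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Epstein zeta function of an integral positive definite binary quadratic form whose discriminant is fundamental and has class number at least $2$. For fixed $1/2<\sigma_1<\sigma_2$, we count its zeros in the region $\sigma_1<\re(s)\le\sigma_2$, $T\le \im(s)\le 2T$ with an error $O\big(T(\log T)^{-\sigma_1}(\log\log T)^{1/2-\sigma_1}\big)$. The power of $\log T$ saved in earlier work was $\sigma_1/2$ for class numbers $2$ and $3$ (Lee), and in general it tended to $0$ as the class number grew (Lamzouri). When $\sigma_1>1$ we save any power smaller than $2\sigma_1-1$.
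\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be an integral positive definite binary quadratic form of fundamental discriminant $D<0$. Its Epstein zeta function is the meromorphic continuation of
$$
E(s,Q):=\sum_{(m,n)\in\mathbb{Z}^2\setminus\{(0,0)\}}Q(m,n)^{-s}\qquad(\re(s)>1).
$$
Its only pole is at $s=1$, and it has a functional equation relating $s$ and $1-s$. Let $h(D)$ and $w_D$ be the class number and the number of units of $\mathbb{Q}(\sqrt D)$. If $\mathfrak{a}_Q$ lies in the ideal class that corresponds to $Q$, then orthogonality of the class group characters gives
$$
E(s,Q)=\frac{w_D}{h(D)}\sum_\chi\overline{\chi}(\mathfrak{a}_Q)L(s,\chi),
$$
where $L(s,\chi)$ is the Hecke $L$-function of $\chi$. Conjugate characters have the same $L$-function. We pick one character from each set $\{\chi,\overline\chi\}$, call these $\chi_1,\dots,\chi_J$, and put $L_j(s)=L(s,\chi_j)$. Then $h(D)/2<J\le h(D)$, and
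\begin{equation}\label{EHecke}
E(s,Q)=\sum_{j=1}^Ja_jL_j(s)
\end{equation}
with real coefficients $a_j$ that are not all zero.

Suppose that $h(D)\ge2$. Almost all zeros of $E(s,Q)$ are expected to be on the critical line, and Bombieri and Hejhal \cite{BoHe} derived this from the Generalized Riemann Hypothesis and a hypothesis on the spacing of zeros. There are nevertheless many exceptions. Davenport and Heilbronn \cite{DaHe} found infinitely many zeros with $\re(s)>1$. Write $N_E(\sigma_1,\sigma_2,T)$ for the number of zeros $\beta+i\gamma$, counted with multiplicity, such that $\sigma_1<\beta\le\sigma_2$ and $T\le\gamma\le2T$. Voronin \cite{Vo} showed that this number is $\gg T$ when $1/2<\sigma_1<\sigma_2<1$. Lee \cite{Le1} then proved that
\begin{equation}\label{Asymp}
N_E(\sigma_1,\sigma_2,T)=c_E(\sigma_1,\sigma_2)T+o(T)
\end{equation}
for all fixed $1/2<\sigma_1<\sigma_2$, with $c_E(\sigma_1,\sigma_2)>0$ if $\sigma_1\le1$.

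Quantitative versions of \eqref{Asymp} go back to the work of Lamzouri, Lester and Radziwi\l\l{} \cite{LLR} on the $a$-points of the Riemann zeta function. Adapting it, Gonek and Lee \cite{GoLe} replaced $o(T)$ by $O(T\exp(-b\sqrt{\log\log T}))$ for some $b>0$. For $1/2<\sigma_1<\sigma_2<1$, the best error terms that we know of are
\begin{equation}\label{Records}
O\left(\frac{T\log\log T}{(\log T)^{\sigma_1/2}}\right)\ \text{ if } h(D)\in\{2,3\},
\qquad
O\left(\frac{T}{(\log T)^{\sigma_1/(4J+2)+o(1)}}\right)\ \text{ in general}.
\end{equation}
The first is due to Lee \cite{Le2} and matches the one in \cite{LLR}. The second is the main theorem of Lamzouri \cite{La}. Lamzouri and Lee \cite{LaLe} later carried the method of \cite{La} over to more general linear combinations of $L$-functions, and to regions that approach the critical line.

Here we remove the dependence of the exponent on the class number, and we double the exponent known for class numbers $2$ and $3$. We also save a power of $\log\log T$, and we allow any strip to the right of the critical line.

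\begin{thm}\label{Main}
Let $Q$ be an integral positive definite binary quadratic form of fundamental discriminant $D$ with $h(D)\ge2$. For fixed $1/2<\sigma_1<\sigma_2$ we have
$$
N_E(\sigma_1,\sigma_2,T)=c_E(\sigma_1,\sigma_2)T+O\left(\frac{T}{(\log T)^{\sigma_1}(\log\log T)^{\sigma_1-1/2}}\right).
$$
\end{thm}

In the half-plane of absolute convergence we gain a further power of $\log T$.

\begin{thm}\label{Main2}
Let $Q$ be as in Theorem \ref{Main}. For fixed $1<\sigma_1<\sigma_2$ and $\varepsilon>0$ we have
$$
N_E(\sigma_1,\sigma_2,T)=c_E(\sigma_1,\sigma_2)T+O\left(\frac{T}{(\log T)^{2\sigma_1-1-\varepsilon}}\right).
$$
\end{thm}

The proofs have two new steps. The earlier papers compute the joint characteristic function of the $\log L_j(\sigma+it)$ at frequencies up to $U\asymp(\log T)^\sigma$, and pass from it to a discrepancy bound over boxes. Our first step avoids boxes. Using the subharmonicity of $\log|\sum_ja_je^{z_j}|$ and the joint distribution of the $\log L_j$ with their derivatives, we turn a frequency range $U$ into an error $O(T/U)$, with no logarithmic loss. The second step takes $U$ beyond $(\log T)^\sigma$, which is where the method of moments stops. It is a differencing argument in the tradition of van der Corput and Vinogradov (see \cite[Chapter 8]{IK}), with shifts selected by Dirichlet's box principle, as in Bohr's theory of almost periods.

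\begin{rem}
One would like an error term $O(T^{1-\delta})$ with $\delta>0$. We do not obtain this, and we do not claim that either theorem is optimal. Roughly speaking, differencing with $k\le(\log T)^{1-\varepsilon}$ shifts reaches frequencies $k^{\sigma-1}(\log T)^{\sigma+o(1)}$. This is why many shifts help us only when $\sigma>1$.
\end{rem}

\section{Strategy of the proofs and key ingredients}

Fix $\sigma_*>1/2$, which will be $\sigma_1$ or $\sigma_2$. Let $T$ be large and put $\LL=\log T$. We treat both theorems together by letting
\begin{equation}\label{DefU}
U=\LL^{\sigma_*}(\log\LL)^{\sigma_*-1/2}\qquad\text{or}\qquad U=\LL^{2\sigma_*-1-\varepsilon},
\end{equation}
where the second choice is allowed only if $\sigma_*>1$ and $0<\varepsilon<\sigma_*-1$. In either case $\LL^{\sigma_*}\le U\le\LL^{2\sigma_*}$. Implied constants may depend on $Q$ and on all parameters that have been fixed.

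Let $n_0$ be the least positive integer represented by $Q$. Fix $\sigma_0\ge\sigma_*+2$ so large that, for $\re(s)\ge\sigma_0$, the term in $n_0^{-s}$ of the Dirichlet series of $E(s,Q)$ is at least twice as large in modulus as the sum of the others. Let $N(x)$ count the zeros with $\beta>x$ and $T\le\gamma\le2T$. Littlewood's lemma \cite[\S9.9]{Ti}, applied to $n_0^sE(s,Q)$, gives uniformly for $1/2\le\sigma\le\sigma_0$
\begin{equation}\label{Littlewood}
2\pi\int_\sigma^{\sigma_0}N(x)\,dx=\int_T^{2T}\log\left|\frac{E(\sigma+it,Q)}{E(\sigma_0+it,Q)}\right|dt+T(\sigma-\sigma_0)\log n_0+O(\LL).
\end{equation}

We compare the right side with the usual random model. Throughout, $p$ is a prime and $q=p^\nu$ is a prime power, with exponent $\nu=\nu(q)\ge1$. For $\re(s)>1$ the Euler product gives
$$
\log L_j(s)=\sum_q\frac{\lambda_j(q)}{\nu(q)q^s},\qquad|\lambda_j(q)|\le2,
$$
and $\lambda_j(p)=\chi_j(\mathfrak p)+\overline{\chi_j}(\mathfrak p)$ if $p$ splits as $\mathfrak p\overline{\mathfrak p}$. Take independent random variables $\X(p)$, uniform on the unit circle, and extend $\X$ completely multiplicatively. The series
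$$
\log L_j(s,\X):=\sum_q\frac{\lambda_j(q)\X(q)}{\nu(q)q^s}
$$
almost surely defines a holomorphic function in $\re(s)>1/2$. We set
$$
\M(\sigma):=\ex\Big(\log\Big|\sum_{j=1}^Ja_jL_j(\sigma,\X)\Big|\Big).
$$

\begin{thm}\label{AsympLogE}
Uniformly for $|\sigma-\sigma_*|\le1/U$ we have
$$
\frac1T\int_T^{2T}\log|E(\sigma+it,Q)|\,dt=\M(\sigma)+O\left(\frac1{U^2}\right).
$$
\end{thm}

The corresponding error in \cite{La} is $(\log T)^{-\sigma/(2J+1)+o(1)}$.

We also need the smoothness of the model. Let $\Lv(s)=(\log L_j(s))_{j\le J}\in\C^J$, let $\Lv'(s)$ be its derivative, and define $\Lv(s,\X)$ and $\Lv'(s,\X)$ in the same way. For $\xi,z\in\C^J$ write $\xi\cdot z=\sum_j\xi_jz_j$, and let $|z|$ be the Euclidean norm. Put
$$
\varphi(\sigma,\xi,\xi'):=\ex\exp\Big(i\re\big(\xi\cdot\Lv(\sigma,\X)+\xi'\cdot\Lv'(\sigma,\X)\big)\Big).
$$
Results of the following kind go back to Borchsenius and Jessen \cite{BoJe}; see also \cite{Le1}.

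\begin{lem}\label{Smooth}
The following hold for every fixed $n$, uniformly for $\sigma$ in compact subsets of $(1/2,\infty)$. We have $\varphi(\sigma,\xi,\xi')\ll(1+|\xi|+|\xi'|)^{-n}$, and the vector $(\Lv(\sigma,\X),\Lv'(\sigma,\X))$ has a density on $\C^{2J}$ which is $\ll(1+|z|+|z'|)^{-n}$. Moreover, $\M$ is infinitely differentiable on $(1/2,\infty)$.
\end{lem}

The main results now follow by the argument used in \cite{LLR} and \cite{La}.

\begin{proof}[Proof of Theorems \ref{Main} and \ref{Main2}]
Let $\Delta=\pm1/U$. Subtract \eqref{Littlewood} at $\sigma_*+\Delta$ from \eqref{Littlewood} at $\sigma_*$. Theorem \ref{AsympLogE} and Taylor's formula for $\M$ give
$$
\frac1\Delta\int_{\sigma_*}^{\sigma_*+\Delta}N(x)\,dx=-\frac T{2\pi}\big(\M'(\sigma_*)+\log n_0\big)+O\left(\frac TU\right).
$$
Since $N$ is non-increasing, $N(\sigma_*)$ lies between these two averages, and so satisfies the same estimate. Taking $\sigma_*=\sigma_1$ and $\sigma_*=\sigma_2$ and subtracting, we obtain both theorems with $c_E(\sigma_1,\sigma_2)=(\M'(\sigma_2)-\M'(\sigma_1))/(2\pi)$.
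\end{proof}

The arithmetic input for Theorem \ref{AsympLogE} is the next result. Put
$$
r=\min\Big(\frac18,\frac{\sigma_*-1/2}4\Big),\qquad M=\LL^{1/20},
$$
and let $\mathcal R_t$ be the half-strip $\re(s)\ge1/2+2r$, $|\im(s)-t|\le\sigma_0$. When no $L_j$ vanishes on $\mathcal R_t$, we define $\Lv$ there by analytic continuation.

\begin{thm}\label{CharFun}
Fix $A\ge1$. There are a constant $0<\kappa\le1$ and a set $S\subset[T,2T]$, with $\me([T,2T]\setminus S)\ll T\LL^{-A}$, that have the following properties.

\textup{(i)} If $t\in S$, then no $L_j$ vanishes on $\mathcal R_t$, and $|\Lv(s)|\le M$ for $s\in\mathcal R_t$.

\textup{(ii)} Uniformly for $|\sigma-\sigma_*|\le1/U$, $|\xi|\le\kappa U$ and $|\xi'|\le\LL^{1/8}$, we have
$$
\frac1T\int_S\exp\Big(i\re\big(\xi\cdot\Lv(\sigma+it)+\xi'\cdot\Lv'(\sigma+it)\big)\Big)dt=\varphi(\sigma,\xi,\xi')+O(\LL^{-A}).
$$
\end{thm}

For $1/2<\sigma<1$, $\xi'=0$ and $|\xi|\le\kappa\LL^\sigma$, an estimate of this form is proved in \cite{GoLe}, following \cite{LLR}. The longer range comes from a bound for exponential integrals. For a complex sequence $c=(c(q))_{q\le Y}$, put $\|c\|^2=\sum_q|c(q)|^2$ and
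$$
f_c(t)=\re\sum_{q\le Y}\frac{c(q)}{\nu(q)}q^{-it},\qquad f_c(\X)=\re\sum_{q\le Y}\frac{c(q)}{\nu(q)}\X(q).
$$
For an interval $I$ of length $|I|$, let
$$
\Phi_I(c)=\frac1{|I|}\int_Ie^{if_c(t)}dt,\qquad\Phr(c)=\ex\, e^{if_c(\X)}.
$$

\begin{pro}\label{ExpInt}
Fix $\sigma>1/2$, $\varepsilon>0$ and $B,C_0\ge5$. There are constants $C_1,\omega>0$ for which the following holds. Let $u$ be large, let $u^5\le Y\le u^B$, and suppose that $c=(c(q))_{q\le Y}$ satisfies
\begin{gather}
|c(q)|\le C_0uq^{-\sigma}\qquad(q\le Y),\label{Upper}\\
\#\Big\{x<p\le2x:|c(p)|\ge\frac u{C_0p^\sigma}\Big\}\ge\frac x{C_0\log x}\qquad(C_0\le x\le Y/2).\label{Lower}
\end{gather}
Then $\Phi_I(c)\ll\exp(-u^\omega)$ in each of the following cases:

\textup{(a)} $\log|I|\ge C_1u^{1/\sigma}(\log u)^{1/(2\sigma)-1}$;

\textup{(b)} $\sigma>1$ and $\log|I|\ge u^{1/(2\sigma-1)+\varepsilon}$.
\end{pro}

Section \ref{SecPre} collects some elementary estimates and proves Lemma \ref{Smooth}. Proposition \ref{ExpInt}, Theorem \ref{CharFun} and Theorem \ref{AsympLogE} are proved in Sections \ref{SecExp}, \ref{SecChar} and \ref{SecLog} respectively.

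\section{Preliminary lemmas}\label{SecPre}

\subsection{Dirichlet polynomials}
Write $f_c(\X)=\sum_pZ_p$, where $Z_p$ collects the powers of $p$. The $Z_p$ are independent and have mean zero. Also $|Z_p|^2\le2\sum_\nu|c(p^\nu)|^2$ by the Cauchy--Schwarz inequality. Hoeffding's lemma therefore gives $\ex\cosh(xf_c(\X))\le\exp(x^2\|c\|^2)$ for real $x$. Keeping one term of the series for $\cosh$ and taking $x^2=n/\|c\|^2$, we get
\begin{equation}\label{RandMom}
\frac{\ex\big(f_c(\X)^{2n}\big)}{(2n)!}\le\left(\frac{e\|c\|^2}n\right)^n\qquad(n\ge1).
\end{equation}
If $|Z_p|\le1$, then $|\ex\, e^{iZ_p}|\le1-\ex(Z_p^2)/2+\ex(|Z_p|^3)/6\le1-\ex(Z_p^2)/3$. Since $\ex(Z_p^2)\ge|c(p)|^2/2$, this shows that
\begin{equation}\label{Local}
|\ex\, e^{iZ_p}|\le\exp(-|c(p)|^2/6)\qquad\text{whenever }\sum_\nu|c(p^\nu)|\le1.
\end{equation}
Both estimates remain valid for infinite square-summable sequences $c$.

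The next lemma is the form of the method of moments that we shall use (compare \cite{LLR} and \cite{GoLe}).

\begin{lem}\label{Moments}
Let $Y\ge3$, let $1\le m\le Y$ be an integer, and let $|I|\ge Y^{8m}$. The following hold for $c=(c(q))_{q\le Y}$, with absolute implied constants.

\textup{(i)} For $1\le n\le m$ we have $|I|^{-1}\int_If_c(t)^{2n}dt\ll(11n\|c\|^2)^n$.

\textup{(ii)} If $\|c\|^2\le m/8$, then $\Phi_I(c)=\Phr(c)+O(e^{-m})$.
\end{lem}

\begin{proof}
The function $f_c(t)^l$ is a linear combination of terms $(a/b)^{it}$ with positive integers $a,b\le Y^l$. The moduli of its coefficients have sum at most $(\sqrt Y\|c\|)^l$. As $|\log(a/b)|\ge Y^{-l}$ for $a\ne b$, we have
\begin{equation}\label{Match}
\frac1{|I|}\int_If_c(t)^l\,dt=\ex\big(f_c(\X)^l\big)+O\big((Y^{3/2}\|c\|)^lY^{-8m}\big).
\end{equation}
Part (i) follows from this, \eqref{RandMom} and $(2n)!\le(2n)^{2n}$. In part (ii), the error in \eqref{Match} is $O(Y^{-4m})$ for $l\le2m$. We apply $|e^{ix}-\sum_{l<2m}(ix)^l/l!|\le x^{2m}/(2m)!$ to both $f_c(t)$ and $f_c(\X)$. By \eqref{RandMom}, the total error is $O((e/8)^m+Y^{-4m})=O(e^{-m})$.
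\end{proof}

\begin{lem}\label{NonDeg}
If $x$ is large in terms of $D$, then for every $\xi\in\C^J$ there are $\gg_Dx/\log x$ primes $p\in(x,2x]$ with $|\sum_j\xi_j\lambda_j(p)|\ge|\xi|$.
\end{lem}

\begin{proof}
The functions $\chi_j+\overline{\chi_j}$ are orthogonal on the class group, and each has mean square at least $2$. Hence $|\sum_j\xi_j(\chi_j+\overline{\chi_j})|\ge|\xi|$ on some ideal class. By the prime ideal theorem for ideal classes, $\gg_Dx/\log x$ split primes in $(x,2x]$ are norms of ideals in that class.
\end{proof}

\subsection{The function $\sum_ja_je^{z_j}$}
For $z,z'\in\C^J$ define
\begin{gather*}
G(z)=\sum_{j=1}^Ja_je^{z_j},\qquad g(z)=\log|G(z)|,\qquad W(z)=\max_{j\le J}|a_je^{z_j}|,\\
d(z)=\frac{|G(z)|}{W(z)},\qquad d_1(z,z')=\frac1{W(z)}\Big|\sum_{j=1}^Ja_je^{z_j}z_j'\Big|,\qquad\Omega(z)=(1+|z|)^{-2J-2}.
\end{gather*}
We have $d(z)\le J$, $e^{-|w|}\le W(z+w)/W(z)\le e^{|w|}$ and
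\begin{equation}\label{GLip}
|G(z+w)-G(z)|\le JW(z)|w|e^{|w|}.
\end{equation}
In the same way, for $|w|,|w'|\le1$,
\begin{equation}\label{dLip}
d(z+w)=d(z)+O(|w|),\qquad d_1(z+w,z'+w')=d_1(z,z')+O(|w||z'|+|w'|).
\end{equation}

\begin{lem}\label{Volume}
The function $g\Omega$ is integrable on $\C^J$. Uniformly for $x>0$, and for $z\in\C^J$ in the second estimate, we have
$$
\int_{d(z)\le x}\Omega(z)\,dz\ll x^2,\qquad\int_{d_1(z,z')\le x}\Omega(z')\,dz'\ll x^2.
$$
\end{lem}

\begin{proof}
Consider a unit ball with centre $z^0$, and choose $j$ with $|a_je^{z_j^0}|=W(z^0)$. Fix the other coordinates. On the disc $|z_j-z_j^0|\le1$, the map $z_j\mapsto G(z)$ is injective, and its derivative has modulus at least $W(z^0)/e$. Since $W\le eW(z^0)$ on the ball, the part of the ball where $d\le x$ has volume $O(x^2)$. As $g=\log d+\log W$, the integral of $|g|$ over the ball is then $O(1+|z^0|)$. Next, $d_1(z,\cdot)$ is the modulus of a linear form with a coefficient of modulus $1$, so the part of any unit ball where it is at most $x$ also has volume $O(x^2)$. The lemma follows on summing over a covering of $\C^J$ by unit balls with bounded overlap.
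\end{proof}

\subsection{Proof of Lemma \ref{Smooth}}
We have $\varphi=\prod_p\varphi_p$, where $\varphi_p=\ex\, e^{iZ_p}$ is formed from the infinite sequence
\begin{equation}\label{Defc}
c(q)=q^{-\sigma}\sum_{j=1}^J(\xi_j-\xi_j'\log q)\lambda_j(q).
\end{equation}
Put $\Xi=1+|\xi|+|\xi'|$. Restrict the series $\Lv(s,\X)$ to the powers of an arbitrary set of primes. By \eqref{RandMom} and Cauchy's formula, the supremum of any of its derivatives on a compact subset of $\re(s)>1/2$ has bounded moments of every order, uniformly in the set of primes. So every subproduct of $\prod_p\varphi_p$ is a smooth function of $(\sigma,\xi,\xi')$, and its derivatives of order $l$ are $O_l(\Xi^l)$.

Let $\Xi$ be large, let $\theta>0$ be small and fixed, and put $x_1=\Xi^{(1+\theta)/\sigma}$. For at least one $x\in\{x_1,x_1^{1+\theta}\}$, the vector $v=\xi-\xi'\log x$ satisfies $|v|\ge\frac\theta2|\xi'|\log x_1$. Then $|v|\gg\Xi$, and $|\xi-\xi'\log p-v|=o(|v|)$ for $x<p\le2x$. By Lemma \ref{NonDeg},
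$$
\sum_{x<p\le2x}|c(p)|^2\gg\frac{\Xi^2x^{1-2\sigma}}{\log x}\ge\Xi^{2\theta}
$$
if $\theta$ is small enough. These primes also satisfy $\sum_\nu|c(p^\nu)|\ll\Xi x^{-\sigma}\log x=o(1)$, so \eqref{Local} applies to them.

Keep this $x$ fixed, and regard $\varphi$ as the product of the $\varphi_p$ with $x<p\le2x$ and of one more factor. Leibniz's rule writes a derivative of order $l$ as a sum of $\Xi^{O(l)}$ terms, in each of which at most $l$ factors are differentiated. The derivative is therefore $\ll_l\Xi^{O(l)}\exp(-\Xi^\theta)$.

Thus $\varphi$ and all its derivatives decay faster than any power of $\Xi$. By Fourier inversion, $(\Lv(\sigma,\X),\Lv'(\sigma,\X))$ has a density $\rho(\sigma,z,z')$ that is smooth in all variables, and $\rho$ and its derivatives decay rapidly in $(z,z')$. Lemma \ref{Volume} now allows us to differentiate $\M(\sigma)=\iint g(z)\rho(\sigma,z,z')\,dz\,dz'$ under the integral sign any number of times. \qed

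\section{Proof of Proposition \ref{ExpInt}}\label{SecExp}

The norm of $c$ is too large for Lemma \ref{Moments}. We shall difference $f_c$ by shifts that nearly cancel the coefficients at small prime powers. The shifts must at the same time leave enough mass on a block of larger primes for \eqref{Local} to give decay.

Let $k\ge1$ be an integer and let $H\ge1$. Write $\mu$ for the uniform probability measure on $[0,H]^k$. For $\tau,\tau'\in[0,H]^k$ put
$$
V_\tau(q)=\sum_{l=1}^kq^{-i\tau_l},\qquad c_{\tau,\tau'}(q)=c(q)\big(V_\tau(q)-V_{\tau'}(q)\big).
$$

\begin{lem}\label{Differencing}
Let $|I|\ge H^2$, and partition $[0,H]^k$ into $K$ measurable cells. Let $\mathcal E\subset[0,H]^k$ and $\mathcal B\subset[0,H]^k\times[0,H]^k$ have measures $\mu(\mathcal E)=\delta_1$ and $(\mu\times\mu)(\mathcal B)=\delta_2$. Suppose that $|\Phi_I(c_{\tau,\tau'})|\le\delta_0$ whenever $\tau,\tau'\notin\mathcal E$ lie in the same cell and $(\tau,\tau')\notin\mathcal B$. Then
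$$
|\Phi_I(c)|\le\big(\delta_0+2\delta_1+\sqrt{K\delta_2}\big)^{1/(2k)}+\frac2H.
$$
\end{lem}

\begin{proof}
Let $F(t)=H^{-1}\int_0^He^{if_c(t+x)}dx$. The mean of $F$ over $I$ differs from $\Phi_I(c)$ by at most $2H/|I|\le2/H$. Summing over the cells $\mathcal C$ of positive measure, we have
$$
F(t)^k=\sum_{\mathcal C}\int_{\mathcal C}\exp\big(if_{cV_\tau}(t)\big)\,d\mu(\tau).
$$
Apply H\"older's inequality in $t$, and then the Cauchy--Schwarz inequality to the sum over $\mathcal C$. This gives
$$
\Big|\frac1{|I|}\int_IF(t)\,dt\Big|^{2k}\le\frac1{|I|}\int_I|F(t)^k|^2dt\le\sum_{\mathcal C}\frac1{\mu(\mathcal C)}\iint_{\mathcal C\times\mathcal C}|\Phi_I(c_{\tau,\tau'})|\,d\mu(\tau)\,d\mu(\tau').
$$
The right side is an average with respect to a probability measure on pairs whose two marginals equal $\mu$. So the pairs with $\tau\in\mathcal E$ or $\tau'\in\mathcal E$ contribute at most $2\delta_1$. Let $b_{\mathcal C}$ be the $(\mu\times\mu)$-measure of $\mathcal B\cap(\mathcal C\times\mathcal C)$. As $b_{\mathcal C}\le\mu(\mathcal C)^2$, the pairs in $\mathcal B$ contribute at most
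$$
\sum_{\mathcal C}\frac{b_{\mathcal C}}{\mu(\mathcal C)}\le\sum_{\mathcal C}\sqrt{b_{\mathcal C}}\le\sqrt{K\delta_2}.
$$
The remaining pairs contribute at most $\delta_0$.
\end{proof}

In each case of Proposition \ref{ExpInt} we shall choose integers $k$ and $m\le Y$, and numbers $P<y\le Y/2$ with $\log P\asymp\log y\asymp\log u$. We take $H=Y^{8m}$. We let $\PP$ be the set of primes counted in \eqref{Lower} with $x=y$, and put $N=|\PP|\asymp y/\log u$. We shall use freely that there are $O(x/\log x)$ prime powers up to $x$.

\subsection{Case (a)}
Take $k=1$, $\mathcal E=\emptyset$, $\theta=1/(4\sigma)$ and
$$
P=(u^2\log u)^{1/(2\sigma)},\qquad y=P^{1+\theta},\qquad m=\left\lceil\frac{C_2P}{(\log u)^2}\right\rceil,
$$
where $C_2$ is a large constant. The implied constants below do not depend on $C_2$. Note that $y\le u^{3+o(1)}$. Since $\log H^2\le16Bm\log u$, condition (a) gives $|I|\ge H^2$ once $C_1\ge17BC_2$.

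Tile $\C$ by squares of side $(\log u)^{-1/2}$. Put $\tau$ and $\tau'$ in the same cell if, for every $q\le P$, the points $c(q)q^{-i\tau}$ and $c(q)q^{-i\tau'}$ lie in the same square. Condition \eqref{Upper} reads $|c(q)|\le C_0(P/q)^\sigma(\log u)^{-1/2}$. Hence the number of cells satisfies
\begin{equation}\label{CellsA}
\log K\le2\sum_{q\le P}\log\big(2C_0(P/q)^\sigma+2\big)\ll\frac P{\log u}\le\frac{m\log u}{C_2}.
\end{equation}
For $\tau,\tau'$ in the same cell,
$$
\|c_{\tau,\tau'}\|^2\le\sum_{q\le P}\frac2{\log u}+4C_0^2u^2\sum_{q>P}q^{-2\sigma}\ll\frac P{(\log u)^2}.
$$
Thus $\|c_{\tau,\tau'}\|^2\le m/8$ if $C_2$ is large enough.

Let $\mathcal B$ be the set of pairs with $\re\sum_{p\in\PP}p^{i\tau'-i\tau}\ge N/2$. For each $\tau'$, apply Lemma \ref{Moments}(i) on $[0,H]$ with $n=m$. By Markov's inequality, for large $u$,
$$
\delta_2\ll\frac{(11mN)^m}{(N/2)^{2m}}=\left(\frac{44m}N\right)^m\le P^{-\theta m}\le u^{-\theta m/\sigma}.
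$$
Together with \eqref{CellsA}, this gives $\sqrt{K\delta_2}\ll e^{-m}$ if $C_2$ is large enough.

Now let $\tau,\tau'$ lie in the same cell, with $(\tau,\tau')\notin\mathcal B$. Then $\sum_{p\in\PP}|p^{-i\tau}-p^{-i\tau'}|^2\ge N$, so
$$
\sum_{p\in\PP}|c_{\tau,\tau'}(p)|^2\gg u^2y^{-2\sigma}N\gg\frac{P^{1-\theta(2\sigma-1)}}{(\log u)^2}.
$$
The exponent of $P$ exceeds $1/2$. Also $\sum_\nu|c_{\tau,\tau'}(p^\nu)|\ll uy^{-\sigma}=o(1)$ for $p\in\PP$. By Lemma \ref{Moments}(ii) and \eqref{Local},
$$
\Phi_I(c_{\tau,\tau'})=\Phr(c_{\tau,\tau'})+O(e^{-m})\ll\exp(-\sqrt P).
$$
Lemma \ref{Differencing} yields $\Phi_I(c)\ll\exp(-\sqrt P/2)$, which proves case (a).

\subsection{Case (b)}
Let $\beta=1/(2\sigma-1)<1$, and fix $0<\alpha<\min(\varepsilon,\beta/2)$. Take
$$
y=u^{(2-\alpha)\beta},\qquad P=\frac y{(\log u)^2},\qquad m=\lceil u^{\beta+\alpha}\rceil,\qquad k=\lceil y/m\rceil.
$$
Then $y/m\to\infty$ and
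\begin{equation}\label{ParamB}
u^2y^{1-2\sigma}=u^\alpha,\qquad km\asymp y,\qquad ku^\alpha\ll mu^{-\alpha},\qquad\frac Nk\asymp\frac m{\log u}.
\end{equation}
Condition (b) gives $|I|\ge H^2$ for large $u$.

\smallskip
\noindent\textbf{Step 1: the cells.}
Tile $\C$ by squares of side $1/u$. Put $\tau$ and $\tau'$ in the same cell if $c(q)V_\tau(q)$ and $c(q)V_{\tau'}(q)$ lie in the same square for every $q\le P$. For each $q$ only $u^{O(1)}$ squares can occur, so $\log K\ll P=o(N)$. For $\tau,\tau'$ in the same cell,
\begin{equation}\label{HeadB}
\sum_{q\le P}|c_{\tau,\tau'}(q)|^2\le2P/u^2\le2.
\end{equation}

\smallskip
\noindent\textbf{Step 2: the set $\mathcal E$.}
By \eqref{Upper} and \eqref{ParamB},
$$
\Sigma:=\sum_{P<q\le Y}|c(q)|^2\le u^{\alpha+o(1)},\qquad\Gamma^2:=\max_{P<q\le Y}\nu(q)^2|c(q)|^2\le\frac{u^{\alpha+o(1)}}y.
$$
For $0\le l\le k$, define a sequence on $P<q\le Y$ by $v_l(q)=c(q)\sum_{n\le l}q^{-i\tau_n}$. Then
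$$
\|v_l\|^2=\|v_{l-1}\|^2+\Sigma+2f_{b_l}(\tau_l),\qquad\text{where }b_l(q)=\nu(q)c(q)\overline{v_{l-1}(q)}.
$$
The sequence $b_l$ depends only on $\tau_1,\dots,\tau_{l-1}$, and $\|b_l\|\le\Gamma\|v_{l-1}\|$. Let $\mathcal E$ be the set of $\tau$ such that $|f_{b_l}(\tau_l)|>6\sqrt m\|b_l\|$ for some $l\le k$. Lemma \ref{Moments}(i), applied in the variable $\tau_l$ with $n=m$, gives
$$
\delta_1\ll k(11/36)^m\le ke^{-m}.
$$
For $\tau\notin\mathcal E$, the number $v^*=\max_l\|v_l\|$ satisfies $(v^*)^2\le k\Sigma+12k\sqrt m\,\Gamma v^*$. Therefore
\begin{equation}\label{TailB}
\sum_{P<q\le Y}|c(q)V_\tau(q)|^2\le(v^*)^2\ll k\Sigma+k^2m\Gamma^2\le ku^{\alpha+o(1)}=o(m).
\end{equation}

\smallskip
\noindent\textbf{Step 3: the set $\mathcal B$.}
Put $\Theta(\tau,\tau')=\sum_{p\in\PP}|V_\tau(p)-V_{\tau'}(p)|^2$. Let $b$ be a random sequence supported on $\PP$, whose entries are independent complex Gaussians with density $(k/\pi)e^{-k|z|^2}$. Since $\ex\, e^{i\re(b(p)w)}=e^{-|w|^2/(4k)}$, we have
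\begin{equation}\label{Gauss}
\iint\exp\left(-\frac{\Theta(\tau,\tau')}{4k}\right)d\mu(\tau)\,d\mu(\tau')=\ex\big(|\Phi_{[0,H]}(b)|^{2k}\big).
\end{equation}
The variables $k|b(p)|^2$ are exponential with mean $1$, and $e^{-1/2}-e^{-1}>1/5$. By Chernoff's bound, outside an event whose probability is exponentially small in $N$, we have $\|b\|^2\le2N/k$, and at least $N/5$ primes satisfy $1/(2k)\le|b(p)|^2\le1/k$. For such $b$, Lemma \ref{Moments}(ii), \eqref{Local} and \eqref{ParamB} give
$$
|\Phi_{[0,H]}(b)|\le e^{-N/(60k)}+O(e^{-m})\le e^{-N/(100k)}.
$$
So both sides of \eqref{Gauss} are $O(e^{-c_1N})$ for an absolute constant $c_1>0$. Let $\mathcal B$ be the set of pairs with $\Theta(\tau,\tau')\le2c_1kN$. Markov's inequality gives $\delta_2\ll e^{-c_1N/2}$, and hence $\sqrt{K\delta_2}\ll e^{-c_1N/5}$.

\smallskip
\noindent\textbf{Step 4: conclusion.}
Let $\tau,\tau'\notin\mathcal E$ lie in the same cell, with $(\tau,\tau')\notin\mathcal B$. By \eqref{HeadB} and \eqref{TailB}, $\|c_{\tau,\tau'}\|^2\le m/8$. For $p\in\PP$ we have
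$$
\sum_\nu|c_{\tau,\tau'}(p^\nu)|\ll kuy^{-\sigma}\asymp(ku^\alpha/m)^{1/2}=o(1).
$$
Moreover,
$$
\sum_{p\in\PP}|c_{\tau,\tau'}(p)|^2\gg u^2y^{-2\sigma}kN\gg\frac{ku^\alpha}{\log u}.
$$
By Lemma \ref{Moments}(ii) and \eqref{Local}, we may take $\delta_0=\exp(-3ku^{\alpha/2})$. Since $m$ and $N$ both exceed $ku^\alpha$, we have $\delta_0+2\delta_1+\sqrt{K\delta_2}\le\exp(-2ku^{\alpha/2})$ for large $u$. Lemma \ref{Differencing} now gives $\Phi_I(c)\ll\exp(-u^{\alpha/2})$. \qed

\section{Proof of Theorem \ref{CharFun}}\label{SecChar}

Let $Y=\LL^B$, where $B\ge10\sigma_*$ is large in terms of $A$ and $\sigma_*$, and put
$$
R_j(s)=\sum_{q\le Y}\frac{\lambda_j(q)}{\nu(q)q^s}.
$$
We first approximate $\log L_j$ by $R_j$. This is the argument of \cite[Section 2]{GoLe}, which we repeat because we need it on a half-strip. It rests on the following zero density estimate (see the same section, or \cite[\S3]{Re}). There is a constant $c_2>0$ such that, for $x\ge1/2$, the number of zeros of $L_j$ with $\re(s)\ge x$ and $T\le\im(s)\le2T$ is
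$$
\ll T^{1-c_2(x-1/2)}(\log T)^{12}.
$$
Consequently, for all $t\in[T,2T]$ outside a set of measure $O(T^{1-c_2r/2})$, no $L_j$ vanishes in the region $\re(s)\ge1/2+r$, $|\im(s)-t|\le2Y$. For such $t$, the Borel--Carath\'eodory theorem gives $\log L_j(s)\ll\LL$ when $\re(s)\ge1/2+3r/2$ and $|\im(s)-t|\le Y+\sigma_0$. For $s\in\mathcal R_t$, Perron's formula reads
$$
R_j(s)=\frac1{2\pi i}\int_{1/2-iY}^{1/2+iY}\log L_j(s+w)\frac{Y^w}w\,dw+O(Y^{-1/2}\log Y).
$$
Moving the contour to $\re(w)=-r/2$, we obtain
\begin{equation}\label{Approx}
\log L_j(s)=R_j(s)+O(Y^{-r/2}\LL^2)\qquad(s\in\mathcal R_t).
\end{equation}

Fix an integer $n\ge10A$. The $R_j$ are bounded for $\re(s)\ge2$. Elsewhere in $\mathcal R_t$, we bound $|R_j(s)|^{2n}$ by its mean over the disc of radius $r$ about $s$. Applying Lemma \ref{Moments}(i) to the real and imaginary parts of $R_j$ on the lines $\re(s)=x\ge1/2+r$, we find that
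$$
\int_T^{2T}\sup_{s\in\mathcal R_t}|R_j(s)|^{2n}dt\ll T.
$$
So, after removing a further set of measure $O(TM^{-2n})=O(T\LL^{-A})$, we have $|R_j|\le M/(2J)$ on $\mathcal R_t$ for every $j$. Let $S$ be the set of the remaining $t$. Then (i) holds.

For (ii), let $c$ be the sequence \eqref{Defc} restricted to $q\le Y$. By Cauchy's formula, \eqref{Approx} also holds for the first derivatives at $\sigma+it$. In the random model, orthogonality of the $\X(q)$ shows that the terms with $q>Y$ in $\Lv(\sigma,\X)$ and $\Lv'(\sigma,\X)$ have mean square $O(Y^{-r})$. Since $|\xi|,|\xi'|\le\LL^{2\sigma_*}$ and $B$ is large, the left side of (ii) is $\Phi_{[T,2T]}(c)+O(\LL^{-A})$, and $\varphi(\sigma,\xi,\xi')=\Phr(c)+O(\LL^{-A})$.

\smallskip
\noindent\textbf{Case 1}: $|\xi|\le\LL^{1/3}$. Here $\|c\|^2\ll\LL^{2/3}$, and (ii) follows from Lemma \ref{Moments}(ii) with $m=\lfloor\LL^{3/4}\rfloor$.

\smallskip
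\noindent\textbf{Case 2}: $\LL^{1/3}<|\xi|\le\kappa U$. Lemma \ref{Smooth} gives $\varphi\ll\LL^{-A}$, so it suffices to prove the same bound for $\Phi_{[T,2T]}(c)$. We apply Proposition \ref{ExpInt} at $\sigma_*$ with $u=|\xi|$, noting that $u^5\le Y\le u^{3B}$. For $q\le Y$ we have $q^{-\sigma}=(1+o(1))q^{-\sigma_*}$ and $|\xi'|\log q=o(u)$. By Lemma \ref{NonDeg}, conditions \eqref{Upper} and \eqref{Lower} therefore hold with $C_0$ depending only on $D$.

For the first choice of $U$ in \eqref{DefU}, the bounds $u\le\kappa U$ and $\log u\ge\frac13\log\LL$ give
$$
C_1u^{1/\sigma_*}(\log u)^{1/(2\sigma_*)-1}\le3C_1\kappa^{1/\sigma_*}\LL\le\LL
$$
if $\kappa$ is small, so case (a) applies. For the second choice, $u^{1/(2\sigma_*-1)+\varepsilon'}\le\LL$ for a suitable fixed $\varepsilon'>0$, so case (b) applies. In both cases $\Phi_{[T,2T]}(c)\ll\exp(-u^\omega)\ll\LL^{-A}$. \qed

\section{Proof of Theorem \ref{AsympLogE}}\label{SecLog}

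Fix $A$ large in terms of $J$ and $\sigma_*$, and take $S$ and $\kappa$ from Theorem \ref{CharFun}. Put
$$
\eta=\frac1{\kappa U},\qquad\delta=\LL^{-1/8},
$$
so that $\LL^{-2\sigma_*}\le\eta\le\LL^{-1/2}$ for large $T$. All estimates in this section are uniform for $|\sigma-\sigma_*|\le1/U$. We abbreviate $E(s,Q)$ to $E(s)$, and write
$$
W_t=\max_{j\le J}|a_jL_j(\sigma+it)|,\qquad d_t=\frac{|E(\sigma+it)|}{W_t},\qquad d_{1,t}=\frac{|E'(\sigma+it)|}{W_t}.
$$
For $t\in S$ these are, by \eqref{EHecke}, the values of $W$, $d$ and $d_1$ at $z=\Lv(\sigma+it)$, $z'=\Lv'(\sigma+it)$. Cauchy's formula gives $|\Lv'(\sigma+it)|\ll M$ for such $t$.

Call a Schwartz function on $\C^J$ \emph{band-limited} if it has the form $\int_{|\xi|\le1}\phi(\xi)e^{i\re(\xi\cdot z)}d\xi$ with $\phi$ integrable. We shall replace $g$ by its convolution with such a function at scale $\eta$. The first three lemmas control the values of $t$ that are close to a singularity of $g$.

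\begin{lem}\label{SmallBall}
For $x\ge\eta$ we have $\me\{t\in S:d_t\le x\}\ll x^2T$. Moreover,
$$
\me\{t\in S:d_t\le\eta,\ d_{1,t}\le\delta\}\ll\eta^2\delta^2T.
$$
\end{lem}

\begin{proof}
Fix a band-limited $\psi\ge0$ that is at least $1$ on the unit ball. By Theorem \ref{CharFun}(ii), the integral
\begin{equation}\label{Majorant}
\frac1T\int_S\psi\left(\frac{\Lv(\sigma+it)-z}\eta\right)\psi\left(\frac{\Lv'(\sigma+it)-z'}\delta\right)dt
\end{equation}
differs by $O(\LL^{-A})$ from the corresponding expectation. By Lemma \ref{Smooth}, that expectation is $\ll(\eta\delta)^{2J}\Omega(z)\Omega(z')$. As $A$ is large, the same bound holds for \eqref{Majorant} when $|z|,|z'|\le\LL$.

Let $\mathcal A\subset S$ be measurable. Suppose that a Borel set $\mathcal A^*\subset\C^{2J}$ contains every $(z,z')$ with $|z-\Lv(\sigma+it)|\le\eta$ and $|z'-\Lv'(\sigma+it)|\le\delta$ for some $t\in\mathcal A$. Integrating \eqref{Majorant} over the part of $\mathcal A^*$ where $|z|,|z'|\le\LL$, we obtain
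$$
\me(\mathcal A)\ll T\iint_{\mathcal A^*}\Omega(z)\Omega(z')\,dz\,dz'.
$$
By \eqref{dLip} and $\eta M\le\delta$, for the two sets in the lemma we may take $\mathcal A^*=\{d\le Cx\}$ and $\mathcal A^*=\{d\le C\eta,\ d_1\le C\delta\}$ respectively, with a suitable constant $C$. Lemma \ref{Volume} completes the proof.
\end{proof}

The next lemma is a weak form of \cite[Lemma 3.1]{GoLe}. We prove it because we need uniformity in $\sigma$.

\begin{lem}\label{LogMoments}
Let $F$ be one of $E,L_1,\dots,L_J$, and let $1\le n\le A$. Then
$$
\frac1T\int_T^{2T}\big|\log|F(\sigma+it)|\big|^ndt\ll M^n.
$$
\end{lem}

\begin{proof}
Put $M_t=M$ for $t\in S$, and $M_t=\LL$ for the other $t\in[T,2T]$. Consider the disc with centre $\sigma_0+it$ and radius $\sigma_0-1/2-2r$. At its centre $|F|\gg1$. On the disc $\log|F|\le O(M_t)$, by Theorem \ref{CharFun}(i) if $t\in S$ and by polynomial growth otherwise. We apply Jensen's formula and the Borel--Carath\'eodory theorem, as in \cite[\S3.9]{Ti}. On the concentric disc of radius $\sigma_0-1/2-5r/2$, they give
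$$
\log|F(s)|=\sum_\rho\log|s-\rho|+O(M_t),
$$
where $\rho$ runs over $O(M_t)$ zeros lying in the larger disc. The smaller disc contains $\sigma+ix$ for $|x-t|\le r$. Minkowski's inequality therefore gives
$$
\int_{t-r}^{t+r}\big|\log|F(\sigma+ix)|\big|^ndx\ll M_t^n.
$$
Averaging over $t\in[T,2T]$, we obtain the bound $O(M^n+\LL^{n-A})=O(M^n)$.
\end{proof}

\begin{lem}\label{Singular}
We have $\int_S\log^+(\eta/d_t)\,dt\ll\eta^2T$, where $\log^+x=\max(\log x,0)$.
\end{lem}

\begin{proof}
Divide $[T,2T]$ into closed intervals of equal length $\ell\asymp\LL^{-1/4}$. Then $\ell M^2=o(\delta)$ and $\eta/\delta=o(\ell)$. Call such an interval $I$ \emph{regular} if it contains a point $t_0\in S$ with $d_{t_0}\le\eta$ and $\vartheta:=d_{1,t_0}>\delta$.

Let $I$ be regular. Cauchy's formula in $\mathcal R_{t_0}$ shows that $\Lv'(\sigma+it)$ and $\Lv''(\sigma+it)$ are $O(M)$ for $t\in I$. Hence $W_t=(1+o(1))W_{t_0}$ and $E''(\sigma+it)\ll M^2W_{t_0}$ on $I$. It follows that $E'(\sigma+it)=(1+o(1))E'(\sigma+it_0)$, and so
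\begin{equation}\label{Linear}
|E(\sigma+it)-E(\sigma+it')|=(1+o(1))\vartheta W_{t_0}|t-t'|\qquad(t,t'\in I).
\end{equation}
Take for $t'$ a point of $I$ where $|E(\sigma+it')|$ is least. The left side of \eqref{Linear} is then at most $2|E(\sigma+it)|$, so $d_t\ge\vartheta|t-t'|/3$ on $I$. Taking $t'=t_0$ instead, we see that $d_t\le3\eta$ for all $t\in I$ with $|t-t_0|\le\eta/\vartheta$. These $t$ form a set of measure at least $\eta/\vartheta$. Therefore
$$
\int_I\log^+(\eta/d_t)\,dt\le\frac{6\eta}\vartheta\le6\me\{t\in I:d_t\le3\eta\}.
$$
By Lemma \ref{SmallBall}, the regular intervals contribute $O(\eta^2T+T\LL^{-A})=O(\eta^2T)$ in total.

Any other $t\in S$ with $d_t\le\eta$ has $d_{1,t}\le\delta$. By Lemma \ref{SmallBall}, these $t$ form a set of measure $O(\eta^2\delta^2T)$. We have
$$
\log^+(\eta/d_t)\ll1+\big|\log|E(\sigma+it)|\big|+\sum_{j=1}^J\big|\log|L_j(\sigma+it)|\big|.
$$
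Apply H\"older's inequality and Lemma \ref{LogMoments} with $n=\lceil20\sigma_*+5\rceil$. The contribution of these $t$ is
$$
\ll T(\eta^2\delta^2)^{1-1/n}M\le\eta^2T\LL^{-1/5+(4\sigma_*+1)/n}\le\eta^2T.\qedhere
$$
\end{proof}

Now fix a radial band-limited function $\psi_0$ with integral $1$, and put
$$
g_\eta(z)=\int_{\C^J}g(z+\eta w)\psi_0(w)\,dw.
$$
The integral converges absolutely by Lemma \ref{Volume}.

\begin{lem}\label{Smoothing}
If $G(z)\ne0$, then
$$
g_\eta(z)-g(z)\ll\log^+\frac\eta{d(z)}+\left(1+\frac{d(z)}\eta\right)^{-3}.
$$
\end{lem}

\begin{proof}
Let $\mathcal S(x)$ be the mean of $g(z+w)-g(z)$ over the sphere $|w|=x$. The function $g$ is subharmonic on $\C^J=\mathbb R^{2J}$, and it is harmonic wherever $G\ne0$. By \eqref{GLip}, $G$ has no zero within distance $d(z)/(3J)$ of $z$. So $\mathcal S(x)=0$ for $x\le d(z)/(3J)$. For every $x$, subharmonicity and \eqref{GLip} give
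$$
0\le\mathcal S(x)\le\log\big(1+Jxe^x/d(z)\big).
$$
Since $\psi_0$ is radial,
$$
g_\eta(z)-g(z)=\int_{\C^J}\mathcal S(\eta|w|)\psi_0(w)\,dw\ll\int_{|w|\ge d(z)/(3J\eta)}\Big(\log^+\frac\eta{d(z)}+|w|\Big)|\psi_0(w)|\,dw.
$$
The lemma follows from the rapid decay of $\psi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AsympLogE}]
The Cauchy--Schwarz inequality and Lemma \ref{LogMoments} give
\begin{equation}\label{Step1}
\frac1T\int_T^{2T}\log|E(\sigma+it)|\,dt=\frac1T\int_Sg(\Lv(\sigma+it))\,dt+O(M\LL^{-A/2}).
\end{equation}
Next we use Lemmas \ref{Smoothing}, \ref{Singular} and \ref{SmallBall}, splitting the range of $d_t$ dyadically, to obtain
\begin{equation}\label{Step2}
\frac1T\int_S\big|(g-g_\eta)(\Lv(\sigma+it))\big|\,dt\ll\eta^2+\sum_{l\ge0}2^{-3l}(2^l\eta)^2\ll\eta^2.
\end{equation}
In the random model, Lemmas \ref{Smooth} and \ref{Volume} give $\pr(d(\Lv(\sigma,\X))\le x)\ll x^2$ for all $x>0$. So Lemma \ref{Smoothing} yields directly
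\begin{equation}\label{Step3}
\ex\big(g_\eta(\Lv(\sigma,\X))\big)=\M(\sigma)+O(\eta^2).
\end{equation}

It remains to compare the two averages of $g_\eta$. Put
$$
\mathcal D(z)=\frac1T\int_S\psi_0\left(\frac{z-\Lv(\sigma+it)}\eta\right)dt-\ex\,\psi_0\left(\frac{z-\Lv(\sigma,\X)}\eta\right).
$$
Theorem \ref{CharFun}(ii) with $\xi'=0$ gives $\mathcal D(z)\ll\LL^{-A}$ for all $z$. For $|z|\ge\LL$ we also have $\mathcal D(z)\ll|z|^{-A}$, because $|\Lv(\sigma+it)|\le M$ on $S$, while $\psi_0$ and the density of $\Lv(\sigma,\X)$ decay rapidly. Thus $\mathcal D(z)\ll\LL^{2J+2-A}\Omega(z)$ everywhere. By Lemma \ref{Volume},
\begin{equation}\label{Step4}
\frac1T\int_Sg_\eta(\Lv(\sigma+it))\,dt-\ex\big(g_\eta(\Lv(\sigma,\X))\big)=\frac1{\eta^{2J}}\int_{\C^J}g(z)\mathcal D(z)\,dz\ll\frac{\LL^{2J+2-A}}{\eta^{2J}}.
\end{equation}
Since $A$ is large and $\eta\ge\LL^{-2\sigma_*}$, the errors in \eqref{Step1}--\eqref{Step4} are all $O(\eta^2)=O(U^{-2})$. This proves the theorem.
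\end{proof}

\end{document}
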